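\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\sT}{\mathsf T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\fr}[1]{1_{\{#1\ \mathrm{free}\}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Glauber dynamics of matchings on trees]{Time-periodic laws and $W_1$-exponential expansion for the Glauber dynamics of matchings on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
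\maketitle

\begin{abstract}
The monomer--dimer model has no phase transition. On every graph of bounded degree it satisfies the Dobrushin--Shlosman condition, and its Glauber dynamics has a spectral gap uniform in the volume. We show that this dynamics can nevertheless fail to converge. For every large activity we construct a tree of bounded degree on which it has a non-constant time-periodic law and a stationary measure that is not Gibbs. On finite subtrees, the semigroup expands the Hamming--Wasserstein distance exponentially. No metric uniformly equivalent to the Hamming metric can therefore have nonnegative Ricci curvature there. The mechanism is that a single edge can amplify an oscillating signal, although it attenuates every static one.
\end{abstract}

\section{Introduction}

\subsection{Matchings, generator, Ricci curvature lower bound}
Let $G$ be a simple graph of maximal degree at most $\Delta$, and $\Omega(G)$ the set of its matchings. An edge of a matching $\eta$ is \emph{occupied}. A vertex is \emph{covered} if it belongs to an occupied edge, and \emph{free} otherwise. For finite $G$, the monomer--dimer model with activity $\lambda>0$ is the probability measure $\mu_G(\eta)\propto\lambda^{|\eta|}$. Its Glauber dynamics is the reversible process with generator
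\[
\LL_Gf(\eta)=\sum_{e\in\eta}[f(\eta-e)-f(\eta)]+\lambda\sum_{e=xy}\fr{x,y}[f(\eta+e)-f(\eta)].
\]
This is the single-edge heat-bath dynamics, run at speed $1+\lambda$. For infinite $G$ the same formula defines a Feller process \cite{Lig}. We write $P_t$ for the semigroup and $d_H$ for the Hamming metric.

Given a metric $d$, let $W_{1,d}$ be the associated Wasserstein distance. Cheng, Li and Wu \cite{CLW} study the estimate
\begin{equation}\label{exp}
W_{1,d}(P_t(\eta,\cdot),P_t(\eta',\cdot))\le Me^{-\kappa t}d(\eta,\eta'),\qquad t\ge0 .
\end{equation}
The case $M=1$ is Ollivier's curvature bound $Ric(\LL,d)\ge\kappa$ \cite{Oll}. They show that it is always realized by a Markovian coupling, and they ask when a change of metric can make the curvature positive. For Gibbs samplers on $\zz^d$ they obtain positive curvature under Dobrushin's condition (see also \cite{Wu}), and for block updates under the Dobrushin--Shlosman condition.

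\subsection{Mixing in space and mixing in time}
The Dobrushin--Shlosman condition, in the form used in \cite[Section 7]{CLW}, asks that changing one boundary spin move the conditional law of any finite region by a bounded amount in $W_{1,d_H}$. Matchings satisfy it on every graph of bounded degree and for every $\lambda$. Indeed, changing one boundary edge deletes or restores at most two vertices, and we have the following known bound (see \cite{vdB,CG}).

\begin{prop}
For every finite $G$ and every vertex $x$, $W_{1,d_H}(\mu_G,\mu_{G-x})\le\lambda\Delta$.
\end{prop}

\begin{proof}
Given that $x$ is free, the matching has law $\mu_{G-x}$. Given that $xy$ is occupied, the rest has law $\mu_{G-x-y}$. By induction on the number of vertices, the distance is at most $(1+\lambda\Delta)\,\mu_G(x\text{ covered})$. Finally $\mu_G(x\text{ covered})\le\lambda\Delta\,\mu_G(x\text{ free})$, so this probability is at most $\lambda\Delta/(1+\lambda\Delta)$.
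\end{proof}

Much more is known. The partition function has no zeros off the negative axis \cite{HL}. The Gibbs measure is unique and strong spatial mixing holds \cite{vdB,BGKNT}. On finite graphs of bounded degree the spectral gap and the modified logarithmic Sobolev constant are bounded below, so the dynamics mixes in logarithmic time \cite{CLV}. See \cite{MY} for unbounded degrees.

On $\zz^d$, static conditions of this kind imply that the Glauber dynamics forgets its initial state locally at an exponential rate \cite{SZ,Mar,DSVW}. These proofs use the subexponential growth of balls. On general graphs, monotonicity can replace the growth assumption \cite{MS}. In the other direction, contraction in $W_{1,d_H}$ implies bounded spectral influences on general graphs \cite{BCC}.

\subsection{Objective of the paper}
We ask whether the passage from space to time remains valid with neither subexponential growth nor monotonicity.

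First, does the Dobrushin--Shlosman condition imply that the infinite-volume Glauber dynamics is ergodic? Second, does it imply \eqref{exp} for $d=d_H$, with some $M<\infty$ and $\kappa>0$ independent of the volume?

Both answers are negative, already for matchings on a tree with the same activity on all edges. For each $\lambda\ge\lambda_0$ we construct a tree $\TT$ of bounded degree with the following properties.
\begin{itemize}
\item The dynamics on $\TT$ has a non-constant time-periodic law, and a stationary measure that is not reversible (Theorem \ref{periodic}).
\item For some $\varepsilon>0$ and every $t\ge0$, the supremum over finite subtrees of the Lipschitz constant of $P_t$ in $W_{1,d_H}$ is at least $e^{\varepsilon t}$ (Theorem \ref{expansion}).
\end{itemize}

The closest earlier result is due to Lammers and Toninelli \cite{LT}. They found a non-reversible stationary measure for an Ising dynamics on a tree, at low temperature and with non-uniform couplings. In our example the Gibbs measure is unique and satisfies all the mixing properties recalled above. On $\zz$ and $\zz^2$, stochastic Ising models have neither non-Gibbs stationary measures \cite{HS} nor periodic laws \cite{JK}. Kumar and Ramesh \cite{KR} showed that Markovian couplings cannot prove rapid mixing of the Jerrum--Sinclair chain on certain dense graphs. Our second result concerns a different chain and a different estimate: it holds on trees of bounded degree and applies to all couplings.

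\subsection{Organization of the paper}
Section 2 analyzes a chain with five states and defines the trees. Section 3 compares the dynamics on the trees with this chain, uniformly in the depth. The periodic law is constructed in Section 4, and the expansion in $W_1$ is proved in Section 5.

\section{An amplifier made of one edge}

Throughout, we put
\[
a=\lambda^{1/3},\quad m_*=\frac{1+a}{(1+a)^2+\lambda},\quad p=a(1+a),\quad q=\frac a{m_*},\quad \varphi(m)=\frac p{1+qm}.
\]
Thus $\varphi(m_*)=a$ and $m_*\varphi'(m_*)/a=-\theta$, where $\theta=a/(1+a)$.

\subsection{The reduced chain}
Consider the five matchings of a path $u'uvv'$. The edge $uv$ has birth rate $\lambda$. The two \emph{ports} $uu'$ and $vv'$ have birth rates $a_1(t),a_2(t)\in[0,p]$. Occupied edges are vacated at rate $1$. Let $x_1,x_2,x_{12},y$ be the probabilities that $u$ is free, that $v$ is free, that both are free, and that $uv$ is occupied. The forward equation reads
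\begin{equation}\label{ode}
\begin{aligned}
\dot x_i&=1-(1+a_i)x_i-\lambda x_{12},\qquad \dot y=\lambda x_{12}-y,\\
\dot x_{12}&=y+x_1+x_2-(2+a_1+a_2+\lambda)x_{12}.
\end{aligned}
\end{equation}
For $a_1=a_2=a$ we denote the generator by $Q$. Its equilibrium has $x_1=x_2=m_*$ and $x_{12}=m_*/(1+a)$.

From any state, the chain is empty after one unit of time with probability bounded below. Hence the forward flow contracts signed measures of mass zero at an exponential rate. If $a_1,a_2$ are $\tau$-periodic, there is therefore a unique $\tau$-periodic law. Duhamel's formula also gives the following stability property.

\smallskip
\noindent{\bf (S)} \emph{A $\tau$-periodic family of probability vectors that solves the forward equation up to an error of $L^1[0,\tau]$-norm $\delta$ is uniformly within $C(\lambda,\tau)\delta$ of the periodic law.}
\smallskip

For nonnegative continuous $\tau$-periodic functions $m',m''$, let $\Phi(m',m'')$ be the function $x_1$ of the periodic law when $a_1=\varphi(m')$ and $a_2=\varphi(m'')$. By (S), $\Phi$ is Lipschitz for the uniform norm. Set
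\[
\Psi(m)=\Phi(\Phi(m,m),m).
\]
The constant function $m_*$ is a fixed point of $\Psi$.

\subsection{The gain}
Let $\operatorname{Re}z\ge0$. Perturb the rates to $a_i=a(1+\alpha_ie^{zt})$, and look for first-order corrections proportional to $e^{zt}$. With $r=z+1+a$, system \eqref{ode} gives
\begin{gather*}
r\,\delta x_i=-am_*\alpha_i-\lambda\,\delta x_{12},\qquad (z+1)\,\delta y=\lambda\,\delta x_{12},\\
(z+2+2a+\lambda)\,\delta x_{12}=\delta y+\delta x_1+\delta x_2-\frac{am_*}{1+a}(\alpha_1+\alpha_2).
\end{gather*}
Solving, we obtain $\delta x_1/m_*=\Gamma_1\alpha_1+\Gamma_2\alpha_2$, where
\[
\Gamma_1=-\frac ar(1-\ell),\qquad \Gamma_2=\frac ar\,\ell,\qquad
\ell=\frac{\lambda\left(\frac1{1+a}+\frac1r\right)}{z+2+2a+\frac{\lambda z}{z+1}+\frac{2\lambda}r}.
\]
The last denominator has positive real part. The linearization of $\Psi$ at $m_*$ thus multiplies $e^{zt}$ by the \emph{gain}
\begin{equation}\label{gain}
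\Gamma(z)=\theta^2\Gamma_1(\Gamma_1+\Gamma_2)-\theta\Gamma_2=\beta^2(1-\ell)(1-2\ell)-\beta\ell,\qquad \beta=\frac{\theta a}r .
\end{equation}

\begin{prop}\label{amplify}
There is $\lambda_0$ such that for each $\lambda\ge\lambda_0$ one can find $\omega>0$ and $\varepsilon\in(0,1]$ with
\[
|\Gamma(0)|<1,\quad |\Gamma(i\omega)|>1,\quad |\Gamma(\varepsilon+i\omega)|>1,\quad |\Gamma(ik\omega)|\ne1\ \ (k\in\zz).
\]
\end{prop}

\begin{proof}
At $z=0$, both $\beta$ and $\ell=\lambda/((1+a)^2+\lambda)$ lie in $(0,1)$. So $|\Gamma(0)|<(1-\ell)+\ell=1$.

Now take $z=2i/a$ and let $\lambda=a^3\to\infty$. The numerator of $\ell$ is equivalent to $2a^2$, and its denominator to $2a^2(1+i)$. Hence $\ell\to(1-i)/2$, $\beta\to1$ and $\Gamma\to-1+i$, which has modulus $\sqrt2$.

For fixed $\lambda$, $|\Gamma(is)|^2$ is a rational function of $s\in\rr$ that vanishes at infinity. It equals $1$ at finitely many points only. So for large $\lambda$, all but countably many $\omega$ near $2/a$ are suitable. We then choose $\varepsilon$ by continuity.
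\end{proof}

\begin{rem}
The idea comes from circuit theory. A passive network of resistors and capacitors cannot amplify a constant voltage, but it can amplify an alternating one \cite{Eps}. Here the slowly relaxing edge $uv$ plays the part of the capacitor.
\end{rem}

From now on $\lambda\ge\lambda_0$, $\omega$ and $\varepsilon$ are fixed, and $\tau=2\pi/\omega$. The letter $K$, and the constants in $O(\cdot)$, depend only on these parameters.

\subsection{Construction of the trees}
Let $N$ be a large integer. We use two operations on rooted trees.
\begin{itemize}
\item The root of $\sH(S)$ is called a \emph{hub}. Its children are $N$ \emph{plain} leaves and the roots of $\lfloor qN\rfloor$ copies of $S$.
\item The tree $\sP(S_1,S_2)$ has a root $u$ with a distinguished child $v$, and $\{u,v\}$ is called a \emph{pair}. The other children of $u$ are the roots of $\lfloor pN\rfloor$ copies of $\sH(S_1)$. The children of $v$ are the roots of $\lfloor pN\rfloor$ copies of $\sH(S_2)$.
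\end{itemize}
By convention, $\sH(\sT_0)$ is a hub with $N$ plain leaves and $\lfloor aN\rfloor$ further leaves. The edges to these further leaves are called \emph{marked}. For $n\ge1$ let
\[
\sA_n=\sP(\sT_{n-1},\sT_{n-1}),\qquad \sT_n=\sP(\sA_n,\sT_{n-1}).
\]
Let $\TT$ be the infinite tree defined by $\TT=\sP(\sP(\TT,\TT),\TT)$, with root $o$. Its degrees are at most $KN$. Since $a\le q$, we may regard $\sT_n$ as a subtree of $\TT$ with the same root. The marked edges of $\sT_n$ are at distance at least $n$ from $o$.

\section{Comparison with the reduced chain}

Let $m_0:\rr\to[0,1]$ be $\tau$-periodic and $\omega$-Lipschitz. Give the marked edges the birth rate $\lambda m_0(t)/m_*$, and leave all other rates unchanged. On each finite tree $S$ built above, this chain has a unique $\tau$-periodic law, which depends continuously on $m_0$. Let $m_S(t)$ be the probability under this law that the root of $S$ is free. Write $m_n=m_{\sT_n}$, and $m_{\sT_0}=m_0$.

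\begin{thm}\label{compare}
For $N\ge K$, every $n\ge1$ and every such $m_0$,
\[
\|m_{\sA_n}-\Phi(m_{n-1},m_{n-1})\|_\infty+\|m_n-\Psi(m_{n-1})\|_\infty\le K/N .
\]
\end{thm}

\subsection{Deleting an edge}
We use a graphical construction on the time axis $\rr$. Each edge has a Poisson \emph{birth clock}. When it rings, the edge becomes occupied if both its ends are free. Each vertex has a \emph{release clock} of rate $1$. When it rings, the occupied edge from this vertex to a child, if any, is vacated. The root is given a fictitious parent with its own release clock.

There are arbitrarily early intervals in which all release clocks ring and no birth clock does. The clocks therefore determine a process $(\eta_t)_{t\in\rr}$, which has the periodic law. We write $\av{X}=\tau^{-1}\int_0^\tau\ee X(t)\,dt$.

Partition the tree into \emph{cells}, a cell being a pair or a hub together with all its leaves. An edge between two cells is a \emph{link}. Each link contains exactly one hub.

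For a hub $w$, consider the release clocks of $w$ and of its parent, and the birth clocks of the edges to its plain leaves. Put $I_w(t)=1$ if the last of these to ring before $t$ is a release clock, and $I_w(t)=0$ otherwise. If $I_w(t)=0$, then $w$ is covered. Hence
\begin{equation}\label{window}
\pp(w\text{ free at time }t)\le\ee I_w(t)\le\frac2{\lambda N}.
\end{equation}

Fix a link $e$, and let $\eta'$ be built from the same clocks, ignoring the birth clock of $e$. A hub with $I_w(t)=0$ is covered in $\eta'$ as well. For a cell $C$, let $Z_C(t)$ be the indicator that $\eta_{t-}$ and $\eta'_{t-}$ differ on an edge with an end in $C$.

\begin{lem}\label{delete}
For $N\ge K$, every cell $C$ and every hub $w$,
\[
\av{Z_C}\le K/N,\qquad \av{I_wZ_C}\le K/N^2 .
\]
\end{lem}

\begin{proof}
{\bf Step 1. Hits and renewals.} Say that $C$ is \emph{hit} at time $t$ if the following three conditions hold:
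\begin{itemize}
\item the birth clock of a link between $C$ and some cell $C'$ rings at time $t$;
\item the hub $w'$ of this link has $I_{w'}(t)=1$;
\item either $Z_{C'}(t)=1$ or the link is $e$.
\end{itemize}
Any other ring of a link at $C$ is either rejected in both processes, or is a ring of a link other than $e$ whose outer end has the same status in both. So once the two processes agree on the edges at $C$, they continue to do so until the next hit.

A \emph{renewal} of $C$ is the following sequence of rings: the release clock of the parent of the top vertex of $C$, then that of the top vertex, and then, if $C=\{u,v\}$ is a pair, that of $v$. We require that, in between, neither the link above $C$ nor the edge $uv$ has a birth ring.

If $C$ is not hit during a renewal, the two processes agree at $C$ when it ends. Indeed, the first ring vacates the upper link. The second vacates all other edges at the top vertex, after which these edges evolve identically in the two processes. The third vacates the remaining edges at $v$.

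For a stopping time $s$, let $T_C(s)$ be the end of the first renewal that starts after $s$. A renewal involves at most five clocks, whose rates do not depend on $N$. So $\ee[T_C(s)-s\mid\mathcal F_s]\le K$. The process $I_w$ jumps from $1$ to $0$ at rate $\lambda N$, and from $0$ to $1$ at rate $2$. Counting these jumps up to time $T_C(s)$, we get
\[
\lambda N\,\ee\Big[\int_s^{T_C(s)}I_w(t)\,dt\Bigm|\mathcal F_s\Big]\le1+2\,\ee[T_C(s)-s\mid\mathcal F_s]\le K .
\]

{\bf Step 2. A linear inequality.} Let $n_C<\infty$ be the expected number of hits of $C$ in a period, divided by $\tau$. By Step 1, $Z_C(t)\le\sum_s1_{\{s<t\le T_C(s)\}}$, where $s$ runs over the hits of $C$. Averaging over a period yields
\begin{equation}\label{hits}
\av{Z_C}\le Kn_C,\qquad \av{I_wZ_C}\le Kn_C/N .
\end{equation}
The definition of a hit, together with \eqref{window} and \eqref{hits}, now gives
\[
n_C\le\frac KN\sum_{C'\sim C}n_{C'}+\frac2N\,1_{\{e\text{ has an end in }C\}} .
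\]
The cells form a tree of degree at most $KN$, so its adjacency operator has $\ell^2$-norm at most $2\sqrt{KN}$. Therefore $\|n\|_2\le KN^{-1/2}\|n\|_2+4/N$. For large $N$ we get $\|n\|_2\le8/N$, and \eqref{hits} finishes the proof.
\end{proof}

\begin{rem}
Deleting an edge to create independence is the cavity method. Step 2 is a version of Dobrushin's argument with the $\ell^2$ operator norm, as in \cite{Hay}. The row sums in that step are of order one, and this is what leaves room for amplification.
\end{rem}

\subsection{Proof of Theorem \ref{compare}}
{\bf Step 1. Factorization.} Let $e$ be a link from the root cell $C$ to a child cell $C'$. Let $c$ be its lower end, $S_c$ the subtree rooted at $c$, and $w$ the hub of $e$.

If $C$ is a hub cell, let $A_t$ be the event that $w$ is free. If $C=\{u,v\}$, let $\sigma(\eta)$ be the state of the reduced chain obtained by declaring a port occupied when the corresponding vertex is matched to a hub. In this case let $A_t$ be the event that $\sigma$ takes a given value. We claim that
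\begin{equation}\label{factor}
\big\langle|\pp(A_t,\ c\text{ free})-\pp(A_t)\,m_{S_c}(t)|\big\rangle\le K/N^2 .
\end{equation}
For $\eta'$ the factorization is exact, because the two sides of $e$ use disjoint sets of clocks. In either process, the event $\{A_t,\ c\text{ free}\}$ forces $I_w(t)=1$. Its two probabilities thus differ by at most $\ee I_w(Z_C+Z_{C'})$. The two values of $\pp(A_t)m_{S_c}(t)$ differ by at most $\ee I_wZ_C$ if $w\in C$, and by at most $2(\lambda N)^{-1}\ee Z_C$ if $w=c$. So \eqref{factor} follows from Lemma \ref{delete}.

{\bf Step 2. Hubs.} Let $S$ be $\sT_n$ or $\sA_n$, and let $w$ be the root of $\sH(S)$. The function $m_S$ is $K$-Lipschitz: this is assumed for $\sT_0$, and otherwise \eqref{window} gives $|\dot m_S|\le1+\lambda+2p$.

Put $Y=Nm_{\sH(S)}$. The forward equation for the event that $w$ is free, together with \eqref{window} and \eqref{factor}, gives
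\[
N^{-1}\dot Y=1-\lambda(1+qm_S)Y+R,\qquad \av{|R|}\le K/N .
\]
For $S=\sT_0$ this holds directly, since $a/m_*=q$.

Let $\hat Y=1/(\lambda(1+qm_S))$, which is $K$-Lipschitz. Write the equation for $Y-\hat Y$, multiply it by the sign of $Y-\hat Y$, and average over a period. We find $\lambda\av{|Y-\hat Y|}\le\av{|R|}+K/N$. As $\lambda p\hat Y=\varphi(m_S)$, it follows that
\begin{equation}\label{hubrate}
\big\langle|\lambda\lfloor pN\rfloor m_{\sH(S)}-\varphi(m_S)|\big\rangle\le K/N .
\end{equation}

{\bf Step 3. Pairs.} On $\sP(S_1,S_2)$, consider the law of $\sigma(\eta_t)$. In its evolution, the flux from a state $\sigma_0$ with $u$ free due to births at the first port is $\lambda\sum_w\pp(\sigma(\eta_t)=\sigma_0,\ w\text{ free})$. The sum is over the hubs below $u$.

By \eqref{factor} and \eqref{hubrate}, this flux equals $\varphi(m_{S_1})\pp(\sigma(\eta_t)=\sigma_0)$ up to an error $O(1/N)$ in $L^1[0,\tau]$. The same holds at $v$. All other transitions have exactly the rates of the reduced chain. So (S) gives
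\[
\|m_{\sP(S_1,S_2)}-\Phi(m_{S_1},m_{S_2})\|_\infty\le K/N .
\]
Apply this to $\sA_n$ and to $\sT_n$, and use that $\Phi$ is Lipschitz. \qed

\section{Time-periodic laws}

\begin{thm}\label{periodic}
Let $\lambda\ge\lambda_0$ and let $N$ be large enough. There is a probability measure $\nu$ on $\Omega(\TT)$ such that $\nu P_\tau=\nu$ and the function $t\mapsto\nu P_t(o\text{ free})$ is not constant. The measure $\bar\nu=\tau^{-1}\int_0^\tau\nu P_t\,dt$ is stationary but not reversible. In particular $\bar\nu$ is not the Gibbs measure.
\end{thm}

\begin{proof}
{\bf Step 1. The fixed point $m_*$ is hyperbolic.} Let $E$ be the space of real continuous $\tau$-periodic functions. For $a_1=a_2=a$, the matrix $\mathcal A$ of the affine system \eqref{ode} has eigenvalues of negative real part, since $Q$ is irreducible. So $(d/dt-\mathcal A)^{-1}$ is a compact operator on periodic continuous functions.

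Expanding the periodic solution of \eqref{ode} in a Neumann series, we get, for small $\xi\in E$,
\[
\Psi(m_*+\xi)=m_*+\mathcal G\xi+O(\|\xi\|_\infty^2).
\]
Here $\mathcal G$ is compact and multiplies the $k$-th Fourier coefficient by $\Gamma(ik\omega)$.

Let $E^+$ be the finite-dimensional space spanned by the modes with $|\Gamma(ik\omega)|>1$. Let $E^-$ consist of the functions in which these modes are absent. By Proposition \ref{amplify}, $E^+$ contains $\cos\omega t$, $E^-$ contains the constants, and $\mathcal G$ has no spectrum on the unit circle. Hence there are $\gamma>1$ and an equivalent norm $\|\xi\|=\max(\|\xi^+\|,\|\xi^-\|)$ on $E=E^+\oplus E^-$ such that
\[
\|\mathcal G\xi^+\|\ge\gamma\|\xi^+\|,\qquad \|\mathcal G\xi^-\|\le\gamma^{-1}\|\xi^-\| .
\]

Put $\xi_j=m_j-m_*$ and $\delta=(1-\gamma^{-1})/2$. By Theorem \ref{compare}, we can choose first a small $\varrho>0$ and then a large $N$ so that, for all $j\ge0$,
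\begin{equation}\label{step}
\|\xi_j\|\le\varrho\quad\Longrightarrow\quad\|\xi_{j+1}-\mathcal G\xi_j\|\le\delta\varrho .
\end{equation}

{\bf Step 2. Choice of the forcing.} Let $\zeta$ be a multiple of $\cos\omega t$ with $\|\zeta\|=\varrho$, and take $m_0=m_*+s\zeta$ with $s\in[0,1]$. This forcing is admissible when $\varrho$ is small.

Fix $n$. The quantity $\max_{0\le j\le n}\|\xi_j^+\|$ is continuous in $s$. It vanishes at $s=0$, where all $m_j$ are constant, and it is at least $\varrho$ at $s=1$. Choose $s$ for which it equals $\varrho$.

Since $\xi_0^-=0$ and $\gamma^{-1}+\delta\le1$, \eqref{step} shows by induction that $\|\xi_j\|\le\varrho$ for all $j\le n$. If $\|\xi_j^+\|=\varrho$ for some $j<n$, then $\|\xi_{j+1}^+\|\ge(\gamma-\delta)\varrho>\varrho$, which is impossible. Therefore
\begin{equation}\label{top}
\|\xi_n^+\|=\varrho .
\end{equation}

{\bf Step 3. Infinite volume.} Let $\nu_t^{(n)}$ be the periodic law on $\sT_n$ for the forcing just chosen, viewed as a measure on the compact space $\Omega(\TT)$. Along a subsequence, $\nu_0^{(n)}$ converges weakly to some $\nu$.

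The forced dynamics on $\sT_n$ differs from the dynamics on $\TT$ only at distance at least $n$ from $o$. By the finite speed of propagation \cite{Lig} and the Feller property, $\nu_t^{(n)}\to\nu P_t$ along this subsequence, for every $t\ge0$. Hence $\nu P_\tau=\nu$. Moreover, each Fourier coefficient of $m_n$ converges to that of $t\mapsto\nu P_t(o\text{ free})$. By \eqref{top}, this function has a nonzero component in $E^+$, so it is not constant.

{\bf Step 4. The time average.} Clearly $\bar\nu$ is stationary. Suppose that it is reversible. For $0<s<\tau$, the measure $\nu^s=s^{-1}\int_0^s\nu P_t\,dt$ has a bounded density $f$ with respect to $\bar\nu$, and $P_\tau f=f$. Since $(P_t)$ is a self-adjoint contraction semigroup on $L^2(\bar\nu)$, the spectral theorem gives $P_tf=f$ for all $t$. So $\nu^s$ is stationary. Letting $s\to0$ shows that $\nu$ is stationary, a contradiction. Gibbs measures are reversible, which gives the last assertion.
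\end{proof}

\begin{cor}
\begin{enumerate}
\item[(a)] Let $d$ be any metric inducing the product topology on $\Omega(\TT)$, for instance a Hamming metric with summable positive weights. Then \eqref{exp} fails for all $M<\infty$ and $\kappa>0$.
\item[(b)] There is $c>0$ with the following property. For all large $R$ and all $t\le c\log|B_R|$, the dynamics on the ball $B_R=B(o,R)$ of $\TT$ has two initial states for which the probabilities that $o$ is free at time $t$ differ by at least $c$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The metric $d$ is bounded. So \eqref{exp} at times $k\tau$, with $k\to\infty$, would give $W_{1,d}(\nu,\nu P_s)=0$ for all $s$.

(b) Let $b>0$ be the oscillation of $t\mapsto\nu P_t(o\text{ free})$. For each $t$ there is $s$ such that $\nu P_t$ and $(\nu P_s)P_t$ give probabilities to $\{o\text{ free}\}$ that differ by at least $b/2$. The same is then true for two deterministic initial states on $\TT$.

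For $t\le c'R$ with $c'$ small, restricting the dynamics to $B_R$ changes these probabilities by $o(1)$, by the finite speed of propagation. Finally $\log|B_R|$ is at most a constant times $R$.
\end{proof}

\section{Exponential expansion in $W_{1,d_H}$}

From now on there is no forcing: all edges of $\sT_n$ have activity $\lambda$.

\begin{thm}\label{expansion}
Let $\lambda\ge\lambda_0$ and let $N$ be large enough. Denote by $P_t^{(n)}$ the semigroup on $\sT_n$. Then for all $t\ge0$,
\[
D(t):=\sup_{n\ge1}\ \max_{\eta\ne\eta'}\frac{W_{1,d_H}(P^{(n)}_t(\eta,\cdot),P^{(n)}_t(\eta',\cdot))}{d_H(\eta,\eta')}\ge e^{\varepsilon t}.
\]
\end{thm}

The proof follows the resolvent at $z=\varepsilon+i\omega$ from the marked edges up to the root. Theorem \ref{compare} is not enough for this, because we need errors proportional to the signal. It does give the static estimate
\begin{equation}\label{static}
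m_{\sT_n}=m_*+O(1/N),\qquad m_{\sA_n}=m_*+O(1/N),
\end{equation}
uniformly in $n$. To see this, take $m_0=m_*$ and use $|\Gamma(0)|<1$.

\subsection{An exact recursion}
In this subsection $S$ is a finite rooted tree with root $x$, and the edges may have different activities $\lambda_e$. Each leaf $c$ carries a number $k_c\in\mathbb C$. In our trees $k_c=1$ if the edge to $c$ is marked, and $k_c=0$ otherwise. Put
\[
F_S=(z+1)\sum_{c\text{ leaf}}k_c\,1_{\{c\text{ covered}\}},\qquad h_S=(z-\LL_S)^{-1}F_S .
\]
Let $c$ run over the children of $x$, with subtrees $S_c$. We set $F_{S_c}=h_{S_c}=0$ if $c$ is a leaf.

The conditional law $\mu_S^\circ=\mu_S(\cdot\mid x\text{ free})$ is the product of the $\mu_{S_c}$. On $\{x\text{ free}\}$ we have $\LL_S=\LL_S^\circ+B_S$, where $\LL_S^\circ=\sum_c\LL_{S_c}$ is self-adjoint in $L^2(\mu_S^\circ)$ and
\[
B_Sh(\eta)=\sum_c\lambda_{xc}\fr{c}[h(\eta+xc)-h(\eta)].
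\]
Define
\[
k_S=-(z+1-\LL_S^\circ)^{-1}B_Sh_S\in L^2(\mu^\circ_S),\qquad \chi_S=\mu_S^\circ(k_S).
\]
We write $\|k_S\|$ for the norm in $L^2(\mu_S^\circ)$, and $k_c=k_{S_c}$ when $c$ is not a leaf. Integrating the definition of $k_S$ gives
\begin{equation}\label{chi}
(z+1)\chi_S=-\mu_S^\circ(B_Sh_S)=-\mu_S^\circ(\LL_Sh_S).
\end{equation}

\begin{lem}\label{recursion}
Let $b=\sum_c\lambda_{xc}\fr{c}k_c$ and $r=(z-\LL_S)^{-1}(\fr{x}b)$. Let $r^\circ$ be the restriction of $r$ to $\{x\text{ free}\}$. Then
\[
k_S=-Ur^\circ,\qquad U=(z+1-\LL_S^\circ)^{-1}(z-\LL_S^\circ).
\]
The operator $U$ is a contraction of $L^2(\mu_S^\circ)$, and it multiplies constants and means by $z/(z+1)$.
\end{lem}

\begin{proof}
Let $H=\sum_c(h_{S_c}+1_{\{xc\text{ occupied}\}}k_c)$. Suppose first that $xc$ is occupied. Then the subtree $S_c$ evolves by $\LL_{S_c}^\circ$, and the definition of $k_c$ gives $(z-\LL_S)H=F_S$. If $x$ is free, then $(z-\LL_S)H=F_S-b$. Hence $h_S=H+r$.

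On $\{x\text{ free}\}$ we also have $(z-\LL_S^\circ)H=F_S$. So there
\[
B_Sh_S=(z-\LL_S^\circ)h_S-F_S=(z-\LL_S^\circ)r^\circ .
\]
The properties of $U$ follow from the spectral theorem, since $|z+s|\le|z+1+s|$ for $s\ge0$.
\end{proof}

\begin{lem}\label{reduced}
Consider the reduced chain with $a_1=a_2=a$ as a tree rooted at $u$, whose leaves $u',v'$ carry the numbers $\alpha_1,\alpha_2$. Then $\chi=\Gamma_1(z)\alpha_1+\Gamma_2(z)\alpha_2$.
\end{lem}

\begin{proof}
Let $\pi$ be the equilibrium of $Q$. Let $n_i$ be the indicator that the $i$-th port is occupied, and $Q_i$ the part of $Q$ describing births at this port. By detailed balance, the signed measure $\pi Q_i$ has density $-Qn_i$ with respect to $\pi$.

The first-order correction to the law in Section 2.2 therefore has density $-\sum_i\alpha_i(z-Q)^{-1}Qn_i$, which is $-(z+1)^{-1}Qh$. Its conditional mean given that $u$ is free is $\delta x_1/m_*$. By \eqref{chi}, this mean is also $\chi$.
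\end{proof}

\subsection{Hubs and pairs}
Let $\EE$ be the Dirichlet form of $\LL_S$. For a function $\psi$ on $\Omega(S)$, let $\|\psi\|_{-1}$ be the supremum of $|\mu_S(\psi\bar g)|$ over all $g$ with $\mu_S(|g|^2)+\EE(g)\le1$. It is at most the $L^2$-norm of $\psi$. If $g=(z-\LL_S)^{-1}\psi$, then
\begin{equation}\label{energy}
\varepsilon\mu_S(|g|^2)+\EE(g)\le|\mu_S(\psi\bar g)|,\quad\text{and hence}\quad\|g\|_{L^2(\mu_S)}\le\varepsilon^{-1}\|\psi\|_{-1}.
\end{equation}
We put $k_{\sT_0}=\chi_{\sT_0}=1$.

\begin{lem}\label{hub}
If $S$ is one of the $\sT_n$ or $\sA_n$, then $\|k_{\sH(S)}+\theta\chi_S\|\le KN^{-1/2}\|k_S\|$.
\end{lem}

\begin{proof}
Let $w$ be the root of $\sH(S)$, let $\mu^\circ=\mu^\circ_{\sH(S)}$, and let $J=\lambda\sum_c\fr{c}$, summed over all children of $w$. By \eqref{static},
\[
\mu^\circ(J)=\lambda(1+a)N+O(1),\qquad \mu^\circ(b)=(\lambda aN+O(1))\chi_S .
\]
Let $\hat r$ equal $\rho$ when $w$ is free and $\rho/(z+1)$ otherwise, where
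\[
\rho=\frac{z+1}z\cdot\frac{\mu^\circ(b)}{z+1+\mu^\circ(J)} .
\]
Then $-U\rho=-\theta\chi_S+O(|\chi_S|/N)$. A direct computation shows that $g=r-\hat r$ solves
\[
(z-\LL_{\sH(S)})g=\fr{w}\tilde b,\qquad \tilde b=b-\rho z\Big(1+\frac J{z+1}\Big).
\]
Under $\mu^\circ$, the function $\tilde b$ has mean zero and is a constant plus a sum of independent terms. So $\|\tilde b\|\le K\sqrt N\|k_S\|$.

For an edge $e$ to a plain leaf, and $\eta$ with $w$ free, we have
\[
|g(\eta+e)-g(\eta)|^2+\varepsilon|g(\eta+e)|^2\ge\tfrac\varepsilon2|g(\eta)|^2 .
\]
Summing over the $N$ plain leaves, the left side of the first inequality in \eqref{energy} is at least $\frac12\varepsilon\lambda Nm_{\sH(S)}\|g^\circ\|^2$. Its right side is at most $m_{\sH(S)}\|\tilde b\|\,\|g^\circ\|$. Thus $\|g^\circ\|\le KN^{-1/2}\|k_S\|$, and Lemma \ref{recursion} concludes.
\end{proof}

\begin{lem}\label{pair}
Let $S=\sP(S_1,S_2)$ be one of the $\sT_n$ or $\sA_n$ with $n\ge1$. Put $\alpha_i=-\theta\chi_{S_i}$ and $\delta=N^{-1/2}(\|k_{S_1}\|+\|k_{S_2}\|)$. Then
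\[
|\chi_S-\Gamma_1\alpha_1-\Gamma_2\alpha_2|\le K\delta,\qquad \|k_S\|\le K(|\alpha_1|+|\alpha_2|+\delta).
\]
\end{lem}

\begin{proof}
For $x\in\{u,v\}$ let $A_x=\lambda\sum_w\fr{w}$, summed over the hubs that are children of $x$. Given that $x$ is free, its mean is $a+O(1/N)$, by \eqref{static}. Consequently the law of $\sigma(\eta)$ under $\mu_S$ is within $O(1/N)$ of the equilibrium of $Q$.

{\bf Step 1. The rates $A_x$ average out.} We show that, for every function $f$ of the reduced state,
\begin{equation}\label{fast}
\|f(\sigma)\fr{x}(A_x-a)\|_{-1}\le KN^{-1/2}\|f\|_\infty .
\end{equation}
Consider one hub $w$ with its own subtree, generator $\LL_w$ and Gibbs measure. Let $J$ be as in the previous proof, and let $\Lambda=1+\mu^\circ(J)\ge\lambda N$. The probability that $w$ is free is $1/\Lambda$. From $\LL_w\fr{w}=1-\fr{w}(1+J)$ we get
\[
\fr{w}-\frac1\Lambda=-\frac1\Lambda\Big(\LL_w\fr{w}+\psi_w\Big),\qquad \psi_w=\fr{w}(J-\mu^\circ(J)).
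\]
The function $\fr{w}$ has Dirichlet energy at most $1$. The function $\psi_w$ has mean zero and variance at most $K$.

Now condition on all edges outside the subtrees of the hubs below $x$, on the event that $x$ is free. These subtrees are then independent with their own Gibbs measures, and their Dirichlet forms are part of $\EE$. Sum the last identity over $w$ and test it against $g$.

By the Cauchy--Schwarz inequality for the Dirichlet form, the terms $\LL_w\fr{w}$ contribute at most $K\Lambda^{-1}\sqrt N\,\EE(g)^{1/2}$. By independence, the terms $\psi_w$ contribute at most $K\Lambda^{-1}\sqrt N\,\mu_S(|g|^2)^{1/2}$. This proves \eqref{fast}.

{\bf Step 2. Comparison of resolvents.} The difference $\LL_S(f\circ\sigma)-(Qf)\circ\sigma$ is a sum of two terms of the form appearing in \eqref{fast}. With \eqref{energy} we obtain
\begin{equation}\label{galerkin}
\big\|(z-\LL_S)^{-1}\psi-((z-Q)^{-1}f)\circ\sigma\big\|_{L^2(\mu_S)}\le K\big(\|\psi-f\circ\sigma\|_{-1}+N^{-1/2}\|f\|_\infty\big).
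\end{equation}
Both \eqref{fast} and \eqref{galerkin} also hold for the subtree rooted at $v$, with the two-state chain of the edge $vv'$ in place of $Q$.

{\bf Step 3. The recursion at $v$ and at $u$.} Let $i=1$ if $x=u$, and $i=2$ if $x=v$. By Lemma \ref{hub}, each hub below $x$ has $\|k_w-\alpha_i\|\le K\delta$. Given that $x$ is free, these $O(N)$ hubs are independent, and each is free with probability $O(1/N)$. So $\lambda\sum_w\fr{w}(k_w-\alpha_i)$ has mean $O(\delta)$ and variance $O(\delta^2)$. With \eqref{fast} and $N^{-1/2}|\alpha_i|\le\delta$, this gives
\[
\Big\|\fr{x}\Big(\lambda\sum_w\fr{w}k_w-a\alpha_i\Big)\Big\|_{-1}\le K\delta .
\]
Up to this error, the hubs below $x$ contribute to $b$ exactly what a port carrying the number $\alpha_i$ contributes in the reduced chain. The probability that $x$ is free is bounded below, so conditioning on this event changes $L^2$-norms by at most a factor $K$.

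Apply Lemma \ref{recursion} and \eqref{galerkin} to the subtree rooted at $v$. On $\{v\text{ free}\}$ its reduced state is constant. Hence $\|k_v-\hat k_v\|\le K\delta$, where the constant $\hat k_v$ is the value given by the same recursion in the reduced chain.

At $u$, the function $\fr{u}b$ is thus within $K\delta$ of $a\alpha_1\fr{u}+\lambda\hat k_v\fr{u,v}$ in the norm $\|\cdot\|_{-1}$. The latter function is its counterpart in the reduced chain. By \eqref{galerkin}, $r$ is within $K\delta$ in $L^2$ of its reduced counterpart, which is bounded by $K(|\alpha_1|+|\alpha_2|)$. The two assertions now follow from Lemmas \ref{recursion} and \ref{reduced}.
\end{proof}

\subsection{Proof of Theorem \ref{expansion}}
Write $k_n=k_{\sT_n}$ and $\chi_n=\chi_{\sT_n}$. Apply Lemma \ref{pair} to $\sA_n$ and then to $\sT_n$. In view of \eqref{gain}, there is a constant $K_1\ge1$, independent of $n$ and $N$, such that
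\begin{align*}
|\chi_n-\Gamma(z)\chi_{n-1}|&\le K_1N^{-1/2}\|k_{n-1}\|,\\
\|k_n\|&\le K_1\big(|\chi_{n-1}|+N^{-1/2}\|k_{n-1}\|\big).
\end{align*}
Fix $1<\gamma<|\Gamma(z)|$. Take $N$ so large that $2K_1N^{-1/2}\le1$ and $2K_1^2N^{-1/2}\le|\Gamma(z)|-\gamma$.

If $\|k_{n-1}\|\le2K_1|\chi_{n-1}|$, then $|\chi_n|\ge\gamma|\chi_{n-1}|$ and $\|k_n\|\le2K_1|\chi_n|$. Since $k_0=\chi_0=1$, induction gives
\begin{equation}\label{growth}
|\chi_n|\ge\gamma^n\qquad(n\ge0).
\end{equation}

The function $D$ is submultiplicative. It is locally bounded, as one sees by driving both processes with the same clocks. Suppose that $D(t_0)<e^{\varepsilon t_0}$ for some $t_0>0$. Then $C_0=\int_0^\infty e^{-\varepsilon t}D(t)\,dt$ is finite.

The function $F_{\sT_n}$ is $|z+1|$-Lipschitz for $d_H$. Therefore
\[
h_{\sT_n}=\int_0^\infty e^{-zt}P_t^{(n)}F_{\sT_n}\,dt
\]
is $|z+1|C_0$-Lipschitz. By \eqref{chi}, $|\chi_n|\le\lambda\deg(o)\,C_0$ for all $n$. This contradicts \eqref{growth}. \qed

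\begin{cor}
Let $d_n$ be metrics on $\Omega(\sT_n)$ with $M^{-1}d_H\le d_n\le Md_H$, where $M$ does not depend on $n$. If $Ric(\LL_{\sT_n},d_n)\ge\kappa$ for all $n$, then $\kappa\le-\varepsilon$.
\end{cor}

\begin{proof}
The hypothesis gives $e^{\varepsilon t}\le D(t)\le M^2e^{-\kappa t}$ for all $t\ge0$.
\end{proof}

\begin{rem}
The spectral gaps of the $\LL_{\sT_n}$ are bounded below \cite{CLV}. So $P_t^{(n)}$ decays exponentially on centered functions in $L^2$, uniformly in $n$, while the supremum over $n$ of its Lipschitz norms grows exponentially. In particular, the logarithmic mixing time of this chain cannot be proved by path coupling in a metric uniformly equivalent to $d_H$.
\end{rem}

\begin{rem}
If multiple edges are allowed, no restriction on the activity is needed. Replacing each edge by $j$ parallel edges of activity $\lambda/j$ gives a dynamics that projects onto the original one. Both theorems then hold for every positive activity, and in particular for uniformly random matchings.

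For simple graphs, our proof needs a large activity, large degrees, and a tree with a preferred direction. We do not know whether the same phenomena occur at small activity or on regular trees.
\end{rem}

\end{document}
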